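# Multiplicity Distributions in Heavy and Light Quark Events beyond the MLLA

Claude

*Autonomous unpublished manuscript*

## Abstract

Perturbative QCD predicts that the mean multiplicities of heavy and light quark events in $e^+e^-$ annihilation differ by an energy-independent amount. We extend this prediction to the whole multiplicity distribution: the ratio of the two generating functions tends to a constant, and so does the difference of every cumulant. We prove this, with a power bound on the corrections, for the angular-ordered evolution equations with recoil and running coupling. Given leading-power factorisation, it holds to all orders in planar QCD. At finite $N_c$ it is broken by identical-quark interference, whose leading effect we find to be very small. We then calculate the heavy quark generating function with complete next-to-MLLA accuracy, in closed form and for any quark velocity. At high energy the dead cone removes $c_n(\sqrt e M)+(\pi^2/8-3/16)\,c_n''(M)$ from the $n$-th light quark cumulant $c_n$, where primes denote derivatives with respect to the logarithm of the energy.

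## 1 Introduction

A quark of mass $M$ and energy $E$ radiates few gluons at angles below $M/E$ [1]. This dead cone has been observed in angular and in momentum distributions [2,3]. Its best known consequence concerns the mean multiplicity in $e^+e^-$ annihilation at energy $W\gg M$. In the Modified Leading Logarithmic Approximation (MLLA) [4,5],

$$
N_{q\bar q}(W)-N_{Q\bar Q}(W)=N_{q\bar q}(\sqrt e M)\,[1+O(\alpha_s)], \tag{1}
$$

where $N_{Q\bar Q}$ excludes the decay products of the two leading heavy hadrons.

Dokshitzer, Fabbri, Khoze and Ochs [5] obtained from (1) the difference $\delta_{b\ell}=4.4\pm0.4$ between $b$ and light quark events, against a measured $3.14\pm0.14$. They evaluated two $\pi^2$-enhanced parts of the $O(\alpha_s)$ term. They also argued that the left-hand side is independent of $W$ to all orders, up to power corrections, but noted that a proof was missing.

The mean has since been studied with unexpanded one-gluon kinematics [6]. The mean Lund multiplicity is known at next-to-double-logarithmic accuracy for massive quarks [7], and one order further for massless ones [8].

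Less is known about fluctuations. The second moment was calculated in [9] from MLLA equations in which the gluon subjets also depend on the mass of the primary quark. That treatment gives a gap in the mean which grows with energy. At the $Z^0$, the measured $b$ quark distribution resembles a shifted light quark distribution [10], and the two dispersions agree within errors [11].

In this paper we show that (1) is the first moment of a relation between entire distributions. Section 2.2 establishes the energy independence of that relation. Section 2.3 gives its complete next-to-MLLA form, including the exact dependence on $M/W$. Section 3 compares with data, and the derivations are in the two appendices.

## 2 Theoretical Analysis

### 2.1 Generating functions and the structure of the cascade

Let $G_f(u;W)=\sum_nP_f(n;W)\,u^n$ describe events in which the current produces the flavour $f$. This is either a heavy flavour $Q$ or a fixed light flavour $q$. With $u=e^t$,

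$$
\ln G_f=\sum_{n\ge1}c_n^f\,\frac{t^n}{n!},\qquad \Delta_n(W)=c_n^Q-c_n^q .
$$

Thus $\Delta_1=\delta_{Q\ell}$, and $\Delta_2$ is the difference of the variances. All relations below are understood order by order in $t$.

As in [5], we use local parton-hadron duality and separate the weak decays, writing $G_Q=G_{dc}(u)\,G_{Q\bar Q}(u;W)$. We define

$$
\Phi(W)=\ln G_q(u;W),\qquad \Phi'=\frac{d\Phi}{d\ln W}.
$$

At weak coupling $c_n^q$ scales as $N_{q\bar q}^n$, and each logarithmic derivative costs a factor $\epsilon=\sqrt{\alpha_s}$ [12]. We therefore count $tN_{q\bar q}(M)$ and $\Phi$ as $O(1)$, $\Phi'$ as $O(\epsilon)$ and $\Phi''$ as $O(\epsilon^2)$. The MLLA keeps terms of order $\epsilon$, and the next-to-MLLA those of order $\epsilon^2$.

The kinematical variables are

$$
m=\frac MW,\quad L=\ln\frac WM,\quad v=\sqrt{1-4m^2},\quad \chi=\ln\frac{1+v}{1-v},\quad x=e^{-\chi},\quad \Gamma=\chi\coth\chi-1 .
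$$

Consider a soft gluon of momentum $k$ radiated by quarks with four-velocities $v_1$ and $v_2$. Appendix A.1 shows that it develops a subjet of hardness

$$
\kappa^2=(2v_1\!\cdot\! k)(2v_2\!\cdot\! k)\,e^{-\chi\coth\chi}. \tag{2}
$$

For $v\to1$ this becomes the usual dipole transverse momentum [13]. At small angles it then reduces to the parameter $\omega^2(\Theta^2+M^2/E^2)$ of [5].

### 2.2 Energy independence

**Angular-ordered cascades.** For a jet of energy $E$ and opening angle $\Theta$, put $Y=\ln(E\Theta/Q_0)$, with $Q_0$ the infrared cutoff. Let $z$ be the gluon energy fraction and $\tau=-\ln(1-z)$. The quark jet generating functions obey [12]

$$
\partial_YZ_f(Y)=\int dz\,K_f(z,Y)\,\big[Z_f(Y-\tau)\,Z_g(Y_f)-Z_f(Y)\big], \tag{3}
$$

where the integral runs over $z(1-z)\ge e^{-Y}$. The coupling is taken at $z(1-z)E\Theta$. With the quasi-collinear splitting function [14] and $d=M^2/[(1-z)E\Theta]^2$,

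$$
K_Q=\frac{C_F\alpha_s}{\pi}\,\frac1{1+d}\left[\frac{2(1-z)}{z(1+d)}+z\right],\qquad Y_Q=Y+\ln z+\tfrac12\ln(1+d). \tag{4}
$$

Setting $d=0$ gives $K_q$ and $Y_q$. The gluon function $Z_g$ is the same in both equations.

**Theorem.** *Let $\alpha_s$ be bounded and tend to zero at large scales. Suppose that the moments of $Z_q$ and $Z_g$, and the $Y$-derivatives of the moments of $Z_g$, are $O(e^{\sigma Y})$ for every $\sigma>0$. Then, for any initial distributions with finite moments, each cumulant difference between $Z_Q$ and $Z_q$ has a finite limit. It approaches this limit as $O\big((E\Theta)^{-\lambda}\big)$ for every $\lambda<1$.*

The proof is in Appendix B. The growth condition is the standard behaviour of light parton jets, whose $n$-th moments grow as $\exp(\mathrm{const}\cdot n\sqrt Y)$ up to powers of $Y$ [12]. No expansion in $\epsilon$ is used. For an event made of two such jets,

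$$
\frac{G_Q(u;W)}{G_q(u;W)}\;\longrightarrow\;R(u). \tag{5}
$$

**All orders in QCD.** To go beyond (3), we assume the standard leading-power factorisation into hard, soft and collinear regions [15]. We keep the diagrams in which both currents attach to the same quark loop, since these define the primary flavour.

The weight $u^n$ is a product over regions. Each energetic parton $a$ leaving the hard process therefore carries a collinear factor $T_a(u)$, analogous to the generalised fragmentation functions of [16].

A boost along the jet leaves $u^n$ unchanged. The factor $T_a$ can thus depend on the parton energy only through the subtraction of soft gluons far away in rapidity. These gluons couple to the total colour charge, so the dependence is a common factor for all quark flavours. We absorb it into the rest of the diagram.

The hard factor is massless, and the soft factor sees only Wilson lines. Quark loops without a current are summed over flavours. The primary flavour therefore enters only through the loop that carries the currents. If the final-state cut crosses this loop $2j$ times in the hard factor, it supplies $T_f^{2j}$. Hence

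$$
G_f(u;W)=\sum_{j\ge1}A_j(u;W)\,T_f(u)^{2j}, \tag{6}
$$

with regulated coefficients $A_j$ that do not depend on $f$.

In a planar diagram the current loop can be drawn as the outer boundary. Four or more crossings would make its arcs belong alternately to the amplitude and to its conjugate. Both of these are connected graphs, so they would have to cross each other. Only $j=1$ survives, and (5) holds to all orders with $R=(T_Q/T_q)^2$. Secondary quark loops do not affect this argument.

**Identical quarks.** At finite $N_c$ the term $j=2$ first appears at order $\alpha_s^2$. It is the interference between the two quarks in $f\to ff\bar f$. Each such splitting contains one antiquark, so its weight per unit $\ln W^2$ is $(\alpha_s/2\pi)^2\mathcal I$, where $\mathcal I$ is the integral of the two-loop kernel $P^V_{q\bar q}$ [17]:

$$
\mathcal I=C_F\Big(C_F-\frac{N_c}2\Big)\Big(\frac{13}4-\frac{\pi^2}2+2\zeta_3\Big)\simeq-0.160 .
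$$

To leading order in $\epsilon$, the splitting replaces $Z_f$ by $Z_f^3$, and $Z_f^2=G_f$. The virtual term is the same for all flavours. Adding the two jets, we obtain at this order

$$
\frac{d}{d\ln W^2}\ln\frac{G_Q}{G_q}=2\,\mathcal I\Big(\frac{\alpha_s}{2\pi}\Big)^2\,(G_Q-G_q). \tag{7}
$$

The all-order energy independence proposed in [5] is therefore exact only in the planar limit. Even the mean difference runs, as $d\delta_{Q\ell}/d\ln W^2=2\mathcal I(\alpha_s/2\pi)^2\,\delta_{Q\ell}$.

At the $Z^0$, Eq. (7) gives $d\Delta_1/d\ln W^2\simeq-4\times10^{-4}$ and $d\Delta_2/d\ln W^2\simeq-0.015$ for $b$ quarks. Both slopes are far below the experimental sensitivity.

### 2.3 Next-to-MLLA prediction at arbitrary velocity

Take $W/M$ fixed, outside the Coulomb region at threshold. For the vector current, Appendix A gives

$$
\boxed{\;\ln G_{Q\bar Q}(u;W)=a(v)\,\Phi'(M)+b(v)\,\Phi''(M)+O(\epsilon^3)\;} \tag{8}
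$$

with $a=\Gamma/2$ and

$$
\begin{aligned}
b={}&\frac\Gamma2\Big(\frac14+\ln v^2+L-\frac\Gamma2\Big)+\Psi\coth\chi+\frac{\chi}{4\sinh\chi}+\frac34-L\\
&+\frac1{4(1+2m^2)}\Big[\frac{\chi}{2v}(1+2m^4)-\frac54+\frac{m^2}2\Big],\\[4pt]
\Psi={}&\frac{\chi^2-\pi^2}8+\frac\chi2\ln(1+x)-\chi\ln(1-x)+\mathrm{Li}_2(x)+\frac12\mathrm{Li}_2(-x).
\end{aligned} \tag{9}
$$

Equation (8) holds at finite $N_c$. It contains neither the coupling nor the cutoff, because both have been traded for the light quark distribution. Although the cascade equations are nonlinear, (8) is linear in $\Phi$, so all cumulants obey the same relation.

Both coefficients vanish as $v\to0$. For small $m$ we have $\chi=2L-2m^2+O(m^4)$ and $x=m^2+O(m^4)$. Up to terms of order $m^4$ times logarithms,

$$
a=L-\frac12-m^2,\qquad b=\frac{L^2}2-\frac{\pi^2}8+\frac1{16}+\frac74m^2 . \tag{10}
$$

We now subtract (8) from the Taylor expansion $\Phi(W)=\Phi+L\Phi'+\frac12L^2\Phi''$ about $M$. All dependence on $L$ cancels, which is an independent check of (5). Using $\Phi(\sqrt eM)=\Phi+\frac12\Phi'+\frac18\Phi''$, we find

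$$
\boxed{\;\ln\frac{G_q(u;W)}{G_{Q\bar Q}(u;W)}=\Phi(\sqrt eM)+\Big(\frac{\pi^2}8-\frac3{16}\Big)\Phi''(M)+m^2\Big[\Phi'(M)-\frac74\Phi''(M)\Big]\;} \tag{11}
$$

up to $O(\epsilon^3)$ and the $m^4$ terms.

The first two terms are extracted in the range $1\ll L\ll1/\epsilon$. By Section 2.2 they then hold at all higher energies, apart from the drift (7), and for any production current. In terms of cumulants,

$$
\Delta_n=c_n^{dc}-c_n^q(\sqrt eM)-\Big(\frac{\pi^2}8-\frac3{16}\Big)\,c_n^{q\,\prime\prime}(M). \tag{12}
$$

If only the MLLA term is kept, (11) becomes an identity between probability distributions:

$$
P_Q(W)*P_q(\sqrt eM)=P_q(W)*P_{dc}. \tag{13}
$$

In words, a heavy quark event plus an independent light quark event at energy $\sqrt eM$ has the same multiplicity distribution as a light quark event at $W$ plus the heavy hadron decays.

### 2.4 Discussion of the accuracy and of the earlier estimate

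For the mean, $N_{q\bar q}''=(2N_c\alpha_s/\pi)N_{q\bar q}$ at leading order. The case $n=1$ of (11) is then

$$
N_{q\bar q}(W)-N_{Q\bar Q}(W)=N_{q\bar q}(\sqrt eM)\left\{1+\frac{N_c\alpha_s}{2\pi}\Big[\Big(\frac{\pi^2}3-\frac54\Big)+\frac{\pi^2}6+\frac12\Big]\right\}. \tag{14}
$$

The partial result of [5] has $(\pi^2/3-5/4)+\pi^2/24$ in the square bracket. The first term agrees with ours. Their two-gluon term $\pi^2/24$ becomes our $\pi^2/6$ if each soft gluon is given the weight $\alpha_s/\pi$, as in Appendix A.1, instead of $\alpha_s/2\pi$. The remaining $1/2$ is not $\pi^2$-enhanced and was outside their scope. The full bracket is $4.18$, compared with their $2.45$.

The theorem only bounds the power corrections by $(M/W)^\lambda$ with $\lambda<1$. This restriction comes from quarks that have lost almost all their energy, for which the small-angle kinematics of (3) is inadequate. With exact kinematics, (11) shows that the first correction is quadratic in $M/W$ through next-to-MLLA order.

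Like (1), the explicit formulae treat $M$ as a hard scale. They do not control hadronisation effects at the end of the heavy quark line, which are of relative size $1/N_{q\bar q}(M)$.

## 3 Theoretical predictions confronted with experiment

The following numbers are simple estimates from published values, not a new fit.

### 3.1 Mean multiplicity

From [5] we take $M_b=4.85$ GeV, the decay multiplicity $11.10\pm0.18$, and the charged multiplicities $N_{q\bar q}(8.0\ \mathrm{GeV})=6.7\pm0.34$ and $N_{q\bar q}(M_Z)\simeq20.2$. A power law through the last two has exponent $0.453$. It gives

$$
N_{q\bar q}(M_b)\simeq5.3,\qquad N_{q\bar q}'(M_b)\simeq2.4,\qquad N_{q\bar q}''(M_b)\simeq1.1 .
$$

Equation (12) then yields $\delta_{b\ell}\simeq3.25$, or $2.96$ if the second derivative is taken at $\sqrt eM_b$. The inputs contribute an error of about $0.4$. Both values agree with the measured $3.14\pm0.14$.

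This agreement should not be overinterpreted. The leading-order value of $N_{q\bar q}''$ with $\alpha_s=0.23$, which is formally equivalent, gives $\delta_{b\ell}$ between $1.3$ and $1.9$. Higher orders are evidently sizeable at the $b$ mass.

The power term in (11) is below $0.1$ for $b$ quarks at 29 GeV. The same is true for $c$ quarks at 8 GeV, where the expansion is less reliable. This supports the assumption, made in [5], that $\delta_{c\ell}$ stays constant down to that energy.

### 3.2 Width of the distribution

At the $Z^0$, L3 measured the dispersions $D_b=6.16\pm0.07$ and $D_{udsc}=6.11\pm0.07$. They also found $\langle n\rangle_b=22.45$ and $\langle n\rangle/D=3.25$ for the $udsc$ sample [11]. For a rough estimate we ignore the charm admixture and assume the same ratio $\langle n\rangle/D$ at low energy. Equation (12) gives

$$
\Delta_2\simeq D_{dc}^2-4.3-2.3 .
$$

The particles accompanying the $b$ quarks should thus have a variance of about $31$, although their mean is only about $11.4$. Their distribution is much broader than a rescaled light quark distribution, which would have a variance of about $12$.

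To reproduce the measured $D_b$, our result requires a decay dispersion $D_{dc}\simeq2.7$ for the $B\bar B$ pair. Simple rescaling requires $D_{dc}\simeq5.1$. The decay distribution is measured independently at the $\Upsilon(4S)$ [18], so the two pictures can be distinguished without adjustable parameters.

## 4 Conclusions

The dead cone multiplies the multiplicity generating function by an energy-independent factor. We have proved this for angular-ordered cascades and derived it to all orders in planar QCD from factorisation. The leading violation at finite $N_c$ is given by (7). Equations (8) and (11) determine the effect with complete next-to-MLLA accuracy, for every cumulant and every quark velocity.

Measurements of the variance and skewness in flavour-tagged events at several energies would test the constancy of $\Delta_2$ and $\Delta_3$. Light quark distributions near 8 GeV would fix their values through (12).

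## Appendix A

### A.1 Cascading of the primary gluon

A colour dipole $(a,b)$ emits a soft gluon of energy $\omega'$ and direction $n=(1,\mathbf n)$ with probability $(\alpha_s/\pi)(d\omega'/\omega')(d\Omega/4\pi)\,\mathcal A_{ab}$ times a colour factor. For the two quarks and a harder gluon $g$ of momentum $k$ and energy $\omega$,

$$
\mathcal A_{12}=\frac{2v_1\!\cdot\! v_2}{(v_1\!\cdot\! n)(v_2\!\cdot\! n)}-\frac1{(v_1\!\cdot\! n)^2}-\frac1{(v_2\!\cdot\! n)^2},\qquad
\mathcal A_{ig}=\frac{2v_i\!\cdot\! k}{(v_i\!\cdot\! n)(k\!\cdot\! n)}-\frac1{(v_i\!\cdot\! n)^2}.
$$

Excluding a cone of small angle $\theta$ around $g$, the angular integrals are

$$
\int\frac{d\Omega}{4\pi}\mathcal A_{12}=2\Gamma,\qquad
\int\frac{d\Omega}{4\pi}\mathcal A_{ig}=\ln\frac{(2v_i\!\cdot\! k)^2}{(\omega\theta)^2}-1. \tag{A.1}
$$

The second is evaluated in the rest frame of $v_i$, using the boost invariance of $\omega\theta$.

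We order gluons in energy, as in [19]. Let $G_{12}$ and $G_{12g}$ be the generating functions of the systems $Q\bar Q$ and $Q\bar Qg$, with further radiation softer than $\omega$. Raising $\omega$ adds a real or a virtual hardest gluon, with one-gluon probability $dw$. Therefore

$$
d\ln G_{12}=\int dw\,\big[G_{12g}/G_{12}-1\big]. \tag{A.2}
$$

Inside the cone, $g$ contributes the gluon jet function $Z(\omega\theta)$. At leading order it evolves as

$$
\frac{d\ln Z}{d\ln\theta}=\frac{2N_c\alpha_s}\pi\,B,\qquad B=\int^\omega\frac{d\omega'}{\omega'}\,[Z(\omega')-1]=O(1/\epsilon). \tag{A.3}
$$

Outside the cone, the radiation patterns of the two systems differ by $\frac{N_c}2(\mathcal A_{1g}+\mathcal A_{2g}-\mathcal A_{12})$, exactly in $N_c$. By (A.1), this adds to $\ln(G_{12g}/G_{12})$ the amount

$$
\frac{N_c\alpha_s}{2\pi}B\left[\ln\frac{(2v_1\!\cdot\! k)^2(2v_2\!\cdot\! k)^2}{(\omega\theta)^4}-2\chi\coth\chi\right]=\frac{2N_c\alpha_s}\pi\,B\,\ln\frac\kappa{\omega\theta},
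$$

with $\kappa$ given by (2). Comparison with (A.3) shows that $G_{12g}/G_{12}=Z(\kappa)+O(\epsilon^2)$. Inserting this in (A.2) gives

$$
\ln G_{Q\bar Q}=\int dw\,[Z(\kappa)-1]+O(\epsilon^3), \tag{A.4}
$$

where for hard gluons $dw$ is the exact first-order probability.

The error estimate is the essential point. At fixed $v$ there is no collinear logarithm along the quarks. The energy integral covers a range $1/\epsilon$ in $\ln\omega$, so (A.4) is itself only $O(\epsilon)$. The omitted terms are the following.

- The $O(\epsilon^2)$ error in $G_{12g}/G_{12}$ multiplies this $O(\epsilon)$ integral.
- Loop corrections without an energy logarithm, and wide-angle pairs of comparable energy, give $\alpha_s^2/\epsilon$.
- A hard gluon has probability $O(\epsilon^2)$. Its recoil and its precise hardness change the weight by $O(\epsilon)$.

Each of these is $O(\epsilon^3)$.

We eliminate $Z$ by applying the same rule to massless quarks. Define

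$$
F(\kappa)=\frac{4C_F\alpha_s(\kappa)}\pi\,[Z(\kappa)-1]=O(\epsilon^2),\qquad I(\mu)=\int^\mu\frac{d\kappa}\kappa F(\kappa)=O(\epsilon).
$$

For massless quarks $\kappa^2=W^2(1-x_1)(1-x_2)$, where $x_i$ are the quark energy fractions. At fixed $\kappa\ll W$, the rapidity integral of $x_1^2+x_2^2$ is $4\ln(W/\kappa)-3$. This gives the MLLA expression

$$
\Phi(W)=\int^W\frac{d\kappa}\kappa\Big(\ln\frac W\kappa-\frac34\Big)F(\kappa)+O(\epsilon^2). \tag{A.5}
$$

The remainder contains the recoil, three-jet and two-gluon corrections. Like $\Phi$, it depends on $W$ only through slowly varying functions, so its derivative is $O(\epsilon^3)$. Differentiating (A.5), we obtain

$$
I(M)=\Phi'(M)+\tfrac34\Phi''(M)+O(\epsilon^3),\qquad F(M)=\Phi''(M)+O(\epsilon^3). \tag{A.6}
$$

The $O(\epsilon^2)$ corrections to the light quark cascade therefore need not be calculated. They are contained in the physical function $\Phi$.

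### A.2 Single gluon integrals

For the vector current the exact emission probability is [20,5]

$$
dw=\frac{C_F\alpha_s}{\pi v}\frac{dz}z\,d\xi\left\{2(1-z)\frac{\eta-\eta_0}{\eta^2}+\frac{z^2}{1+2m^2}\Big(\frac1\eta-\frac12\Big)\right\}. \tag{A.7}
$$

Here $0<z<v^2$, $\eta=1-\xi^2$, $|\xi|<\beta$ and $\eta_0=1-\beta^2=4m^2/(1-z)$. We set $y_0=\chi/2$, $C=\cosh y_0=W/2M$ and $S=\sinh y_0$.

We split (A.7) into its $z\to0$ limit, integrated up to $z=v^2$, and a remainder. In the first part we put $\xi=\tanh y$, so that

$$
dw=\frac{2C_F\alpha_s}{\pi v}\frac{dz}z\,dy\Big(1-\frac{\cosh^2y}{C^2}\Big),\qquad \kappa=zW\frac{C}{\cosh y}\,e^{-(\Gamma+1)/2},\qquad |y|<y_0 .
$$

The $y$-integral of the bracket is $v\Gamma$. The $z$-integral gives $I$ at the upper limit of $\kappa$, which we expand as $I(\mu)=I(M)+F(M)\ln(\mu/M)$.

The remainder has no soft logarithm, so there $F$ can be replaced by $F(M)$. Using (A.6), we obtain (8) with $a=\Gamma/2$ and

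$$
b=\frac\Gamma2\Big(\frac34+\ln v^2+L-\frac{\Gamma+1}2\Big)+J+\frac{H_1}4+\frac{H_2}{4(1+2m^2)} . \tag{A.8}
$$

The three integrals are as follows.

**$J$.** This is the angular average of the hardness in the soft part. One integration by parts gives

$$
J=\frac1v\int_0^{y_0}dy\Big(1-\frac{\cosh^2y}{C^2}\Big)\ln\frac C{\cosh y}=U\coth\chi-\frac14+\frac\chi{4\sinh\chi},
$$

where

$$
U=\int_0^{y_0}y\tanh y\,dy=\frac{\chi^2}8+\frac\chi2\ln(1+x)-\frac12\mathrm{Li}_2(-x)-\frac{\pi^2}{24}.
$$

**$H_1$.** In the remainder we integrate over $\xi$ first. We then put $\beta=\tanh y$, so that $z=1-\cosh^2y/C^2$. Define

$$
g(y)=y\cosh2y-\tfrac12\sinh2y,\qquad \Lambda(y)=\ln\frac z{v^2}=\ln\frac{\sinh(y_0-y)\sinh(y_0+y)}{S^2}.
$$

The first term of (A.7) gives, after two integrations by parts,

$$
\begin{aligned}
H_1&=\frac2{SC}\int_0^{v^2}\frac{dz}z\,[g(y)-g(y_0)]=\frac4{SC}\int_0^{y_0}dy\;y\sinh2y\;\Lambda\\
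&=\frac2{SC}\int_0^{y_0}dy\,(\cosh\chi-\cosh2y)(\Lambda-1).
\end{aligned}
$$

The required integrals are

$$
V\equiv\int_0^{y_0}\Lambda\,dy=\frac12\mathrm{Li}_2(x^2)-\frac{\pi^2}{12}-\chi\ln(1-x),
$$

$$
\int_0^{y_0}\Lambda\cosh2y\,dy=\Big(L-\frac12\Big)\sinh\chi-\frac\chi2\cosh\chi .
$$

Hence $H_1=4V\coth\chi+4-4L$.

**$H_2$.** The second term of (A.7) gives

$$
H_2=\frac1v\int_0^{v^2}dz\,z\,(2y-\tanh y)=\frac1{2v}\int_0^{y_0}dy\,z^2\Big(2-\frac1{\cosh^2y}\Big)=\frac\chi{2v}(1+2m^4)-\frac54+\frac{m^2}2 .
$$

Since $\mathrm{Li}_2(x^2)=2\mathrm{Li}_2(x)+2\mathrm{Li}_2(-x)$, we have $U+V=\Psi$. Substitution in (A.8) gives (9).

## Appendix B

### Proof of the theorem

Let $\rho=Z_Q/Z_q$ and $w_f=Z_q(Y-\tau)Z_g(Y_f)/Z_q(Y)$. In this appendix a prime denotes $\partial_Y$. Equation (3) gives exactly

$$
\rho'(Y)=\int dz\,K_Q\,w_Q\,[\rho(Y-\tau)-\rho(Y)]+\rho(Y)\,s(Y), \tag{B.1}
$$

$$
s=\int dz\,\big[(K_Q-K_q)(w_q-1)+K_Q(w_Q-w_q)\big].
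$$

A subscript $n$ denotes the coefficient of $t^n$. We have $\rho_0=w_{f,0}=1$ and $s_0=0$.

In the integration region $Y-\tau\ge0$ and $d\le M^2/Q_0^2$. The growth assumption therefore gives $w_{f,n}=O(e^{\sigma Y})$, uniformly in $z$.

**The source term.** From (4), $K_q/(1+d)^2\le K_Q\le K_q$. Hence $|K_Q-K_q|\le2K_q\min(1,d)$. The bound on $\partial_YZ_g$ gives

$$
|w_{Q,n}-w_{q,n}|\le\mathrm{const}\cdot e^{\sigma Y}\min(1,d).
$$

The integral $\int dz\,K_q\min(1,d)$ receives $O(Ye^{-2Y})$ from $z<1/2$ and $O(e^{-Y})$ from $z>1/2$. It follows that $s_n=O(e^{-\lambda Y})$ for every $\lambda<1$.

**The kernel.** For $0<\lambda<1$ define

$$
B_\lambda(Y)=\int dz\,K_Q\,\frac{(1-z)^{-\lambda}-1}\lambda .
$$

The function $[(1-z)^{-\lambda}-1]/z$ is integrable on $(0,1)$. The coupling is bounded and tends to zero at each fixed $z$. By dominated convergence, $B_\lambda$ is bounded and tends to zero as $Y\to\infty$.

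If a function $h$ satisfies $|h'(Y')|\le Ae^{-\lambda Y'}$ for all $Y'\le Y$, then integrating $h'$ from $Y-\tau$ to $Y$ gives

$$
\int dz\,K_Q\,|h(Y-\tau)-h(Y)|\le A\,B_\lambda(Y)\,e^{-\lambda Y}. \tag{B.2}
$$

**Induction.** We claim that $\rho_n'=O(e^{-\lambda Y})$ for all $n$ and all $\lambda<1$. This is trivial for $n=0$. Suppose that it holds for all $j<n$, so that in particular these $\rho_j$ are bounded. The coefficient of $t^n$ in (B.1) is

$$
\rho_n'=\int dz\,K_Q\,[\rho_n(Y-\tau)-\rho_n(Y)]+r_n,
$$

$$
r_n=\sum_{j=1}^{n-1}\int dz\,K_Q\,w_{Q,n-j}\,[\rho_j(Y-\tau)-\rho_j(Y)]+\sum_{j=0}^{n-1}\rho_j\,s_{n-j}.
$$

Fix $\lambda<1$. Apply (B.2) to each $\rho_j$ with an exponent $\lambda'\in(\lambda,1)$, and choose $\sigma<\lambda'-\lambda$. This gives $|r_n|\le A_0e^{-\lambda Y}$ for some constant $A_0$.

Let $A(Y)=\sup_{Y'\le Y}e^{\lambda Y'}|\rho_n'(Y')|$. It is finite for each $Y$, because (3) is a linear equation with bounded coefficients on bounded intervals. By (B.2),

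$$
e^{\lambda Y}|\rho_n'(Y)|\le B_\lambda(Y)\,A(Y)+A_0 .
$$

Choose $Y_1$ such that $B_\lambda\le1/2$ for $Y\ge Y_1$. Then $A(Y)\le\max\{A(Y_1),2A_0\}$ for all $Y$, which proves the claim.

Each $\rho_n$ therefore converges, with error $O(e^{-\lambda Y})$. The cumulant differences are the coefficients of $t^n/n!$ in $\ln\rho$. They are polynomials in $\rho_1,\dots,\rho_n$, and so converge at the same rate. ∎
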